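\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Convex normal tilings of separable Banach spaces and their balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normal tilings, convex tilings, starshaped sets, superreflexive spaces}

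\begin{abstract}
We prove that every separable Banach space admits a convex normal tiling, that is, a covering by closed convex sets with pairwise disjoint interiors and uniformly bounded diameters, each containing a ball of a fixed radius.

Preiss obtained such a tiling of $\ell_2$ in 2010. The question remained open for spaces such as $\ell_p$ and $L_p$, where only starshaped tiles were available. We also show that every convex body of an infinite-dimensional separable Banach space, for instance the unit ball of $L_1[0,1]$, can be tiled by arbitrarily small convex sets with comparable inner and outer radii.
\end{abstract}

\maketitle

\section{Introduction}

\begin{defn}
Let $X$ be a real Banach space and let $K\subset X$ be closed and convex with non-empty interior, possibly $K=X$. A \emph{tiling} of $K$ is a family of closed sets, with non-empty and pairwise disjoint interiors, whose union is $K$. It is \emph{convex} (\emph{starshaped}) when all its tiles are. It is \emph{normal} when there are $0<r<R$ such that each tile lies between two concentric balls of radii $r$ and $R$.
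\end{defn}

Cubes give a convex normal tiling of every finite-dimensional space and of $c_0$. In a Hilbert space the natural candidates are the Voronoi cells of a separated net. They cover the space only if the net is proximinal, and Klee \cite{Klee1,Klee2} found such nets in $\ell_2(\Gamma)$ when $|\Gamma|^{\aleph_0}=|\Gamma|$. There is no such net in $\ell_2$ \cite[Proposition 2.1]{FL}. Moreover, by a theorem of Corson \cite{Corson}, a covering of an infinite-dimensional reflexive space by bounded convex sets is never locally finite. Each of the two bounds required for normality can be achieved on its own: the lower one in every normed space, by Fonf, Pezzotta and Zanco \cite{FPZ}, and the upper one in spaces with the Radon--Nikod\'ym property \cite[Proposition 2.8]{FL}.

\medskip

Preiss \cite{Preiss} achieved both bounds in $\ell_2$. His construction has two stages. The first one works in every separable space and tiles it by convex cylinders with finite-dimensional axes. The second one cuts each cylinder along a Voronoi diagram of its axis, and the scalar product is needed to make the pieces convex. For other norms the second stage produces starshaped normal tilings, as was shown by Deville and Garc\'ia-Bravo \cite{DGB} for spaces with a Schauder basis, and by Deville and Jimenez-Sevilla \cite{DJS} for all separable spaces. Whether convex tiles are possible, already in $\ell_p$ for $p\neq2$, is stated as an open question in \cite{DGB}. See \cite{DRS} for a recent account of the area.

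\medskip

We answer this question: \emph{every separable Banach space admits a convex normal tiling} (Theorem \ref{main}). The same proof shows that \emph{every convex body of an infinite-dimensional separable Banach space admits convex normal tilings with arbitrarily small tiles} (Corollary \ref{bodies}). The latter was known in uniformly convex spaces \cite[Section 4]{DGB}, while for the unit ball of $L_1$ the tiles obtained in \cite[Section 5]{DGB} need not be convex or starshaped.

We keep the first stage of Preiss' construction, and we also cut the cylinders into starshaped sets. The new step is to cut a starshaped set into infinitely many convex sets without losing control of the inner radii. As in a Whitney decomposition, we divide it into layers according to the distance to the boundary, and we divide each layer into convex cells. Each cell is then prolonged by a convex tube which reaches the central part of the set and contains a ball of a fixed radius there. The tubes cross the other layers and must be removed from them. We arrange that this can be done with a bounded number of auxiliary partitions at a time, and that all intersections of members of these partitions contain large balls. Moving centres in unused directions is an idea of Klee \cite{Klee1}, and ordering sets by a last large coordinate comes from \cite{Preiss}.

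Section \ref{sec:trees} provides the cells, and it is there that the geometry of the space enters. We use a theorem of James if the space is not superreflexive. If it is, we use Pisier's renorming theorem and small slices of uniformly convex balls, as in \cite[Section 4]{DGB}. Starshaped sets are treated in Section \ref{sec:star}, the whole space in Section \ref{sec:space}, and convex bodies in Section \ref{sec:bodies}.

\medskip

From now on $X$ is a real, separable, infinite-dimensional Banach space. Balls and subspaces are closed. For a continuous affine function $f$ we put $\Vert f\Vert=\sup_{B_X}|f|$, and for a subspace $W$ of finite codimension we denote by $N_W$ the seminorm $\dist(\cdot,W)$. An \emph{$r$-partition} of a set is a partition into countably many convex sets, not necessarily closed, each containing a ball of radius $r$. A convex set with non-empty interior has the same interior as its closure. Hence the closures of the members of an $r$-partition of a closed convex set form a convex tiling of that set.

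\section{Resolvable functions}\label{sec:trees}

Successive tests of the signs of affine functions divide the space into convex sets. We want a given function to be nearly constant on these sets, even after the tests have been slightly perturbed.

\begin{defn}
By a \emph{tree} we mean a finite rooted tree in which every inner node $\nu$ carries a continuous affine function $f_\nu$ and has two successors, labelled $-1$ and $+1$. If an inner node $\nu$ lies on the branch leading to a leaf $\ell$, we write $\nu\prec\ell$ and denote by $\sigma(\nu,\ell)$ the label of the successor of $\nu$ on this branch. For $\theta>0$, the \emph{$\theta$-cells} of the tree are the convex sets
$$V_\ell(\theta)=\{x\in B_X:\,\sigma(\nu,\ell)f_\nu(x)\ge-\theta\ \text{ for all }\nu\prec\ell\}.$$
The \emph{cost} of the tree is the largest number of labels $+1$ on a branch.

The tree is \emph{$R$-realizable} if for every subspace $Y\subset X$ of finite codimension there are $v_\ell\in B_Y$ and $u_\nu\in Y^*$ such that $\Vert u_\nu\Vert\le R$ and $|u_\nu(v_\ell)|\le1$ for all $\nu,\ell$, and $u_\nu(v_\ell)=\sigma(\nu,\ell)$ whenever $\nu\prec\ell$.

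A function $\mu:X\to\R$ is \emph{$R$-resolvable} if for every $\theta\in(0,1]$ there is an $R$-realizable tree, with $\Vert f_\nu\Vert\le R$ for all $\nu$, such that the oscillation of $\mu$ on each $\theta$-cell is at most $R\theta$.
\end{defn}

\begin{thm}\label{resolvable}
Let $W\subset X$ have finite codimension, let $N=N_W$ and $A\ge1$, and let $\mu:X\to\R$ be positively homogeneous and $A$-Lipschitz with respect to $N$.
\begin{enumerate}
\item Suppose that $X$ is not superreflexive, and that $\mu$ is the maximum of finitely many positively homogeneous functions, each of which is $A$-Lipschitz with respect to $N$ and either convex or concave. Then $\mu$ is $(2A+6)$-resolvable.
\item Suppose that $X$ is superreflexive, that $N\le A\mu$, and that $p>1$ has the following property: for each $z$ with $\mu(z)=1$ there is $\zeta_z\in W^\perp$ with $\Vert\zeta_z\Vert\le A$, $\zeta_z(z)=1$ and
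\begin{equation}\label{semiconvex}
\mu(x)\ge\zeta_z(x)-AN(x-z)^p\qquad\text{for all }x\in X.
\end{equation}
Then $\mu$ is $R$-resolvable, where $R$ depends only on $X$, $A$ and $p$.
\end{enumerate}
\end{thm}

We rely on two classical results.
\begin{itemize}
\item (James \cite{James}.) If a Banach space $Y$ is not superreflexive, then for every $n$ there are $x_1,\dots,x_n\in B_Y$ and $x_1^*,\dots,x_n^*\in B_{Y^*}$ with $x_i^*(x_j)=1/2$ for $i\le j$ and $x_i^*(x_j)=0$ for $i>j$.
\item (Pisier \cite{Pisier}.) A superreflexive space has an equivalent norm whose modulus of convexity is at least $ct^q$, for some $c>0$ and $q\ge2$. It also has an equivalent norm whose modulus of smoothness is at most $c't^p$, for some $c'>0$ and $p>1$.
\end{itemize}
Recall that both estimates on the moduli pass to quotient norms. The proof of the theorem needs two lemmas.

\begin{lem}\label{realize}
A tree of cost at most $k$ is $3(k+1)$-realizable. If $X$ is not superreflexive, every tree is $6$-realizable.
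\end{lem}
\begin{proof}
Let $Y$ have finite codimension. By Auerbach's lemma there is a biorthogonal system in $Y$, with vectors and functionals of norm one, consisting of a pair $(e,e^*)$ and a pair $(e_\nu,e_\nu^*)$ for each inner node. For the first assertion take
$$u_\nu=(k+1)(2e_\nu^*-e^*),\qquad v_\ell=\frac1{k+1}\Big(e+\sum_{\nu\prec\ell,\ \sigma(\nu,\ell)=1}e_\nu\Big).$$
If $X$ is not superreflexive, neither is $Y$. Number the leaves $1,\dots,n$ in lexicographic order, and let $i(\nu)$ be the first leaf $\ell$ with $\nu\prec\ell$ and $\sigma(\nu,\ell)=1$. Apply James' theorem in $Y$ and take $v_\ell=x_\ell$ and $u_\nu=4x^*_{i(\nu)}-2x_1^*$.
\end{proof}

\begin{lem}\label{list}
Let $\mathcal G$ be a non-empty set of affine functions of norm at most $A$ which spans a finite-dimensional space. Let $\varphi=\sup\mathcal G$ and $\theta\in(0,1]$. There is a tree of cost $1$, with $\Vert f_\nu\Vert\le2A+2$, such that on each $\theta$-cell we have $a-4\theta\le\varphi\le a$ for some constant $a$.
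\end{lem}
\begin{proof}
Choose a finite set $\mathcal G_0\subset\mathcal G$ with $\varphi\le\max\mathcal G_0+\theta$ on $B_X$. Let $b$ run through $A,A-\theta,A-2\theta,\dots$, down to the first value below $-A-\theta$, and for each $b$ list the functions $g-b$, $g\in\mathcal G_0$. These are the functions $f_\nu$. The successor $+1$ of each node is a leaf. The successor $-1$ is the next node of the list or, at the end of the list, a leaf whose cell is empty.

On the cell of the successor $+1$ of $g-b$ we have $\varphi\ge g\ge b-\theta$. We also have $\max\mathcal G_0\le b+2\theta$ there, because of the nodes with the previous value of $b$, or trivially if $b=A$. So we can take $a=b+3\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{resolvable}]
Fix $\theta\in(0,1]$. We build the tree by repeatedly attaching trees given by Lemma \ref{list} to the leaves with non-empty cells. Each round intersects the old cells with new ones and increases the cost by at most one.

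(1) If $\mu_j$ is one of the given functions, then $\mu_j$ or $-\mu_j$ is a supremum of elements of $W^\perp$ of norm at most $A$. After one round for each $j$, every $\mu_j$, and hence $\mu$, has oscillation at most $4\theta$ on every cell. We conclude by Lemma \ref{realize}.

(2) The constants $A_i\ge1$ below depend only on $X$, $A$ and $p$. Let $N'$ be the distance to $W$ in an equivalent norm with modulus of convexity at least $ct^q$.

In the first round we use $\varphi=N$. Let $V$ be one of the resulting cells and let $\varrho=\sup_VN$. If $\varrho\le8\theta$, then $0\le\mu\le8A\theta$ on $V$, and we attach nothing more to this leaf. Otherwise $N\ge\varrho/2$ on $V$, and the $N'$-diameter of $V$ is at most $A_1\varrho$.

Suppose that a cell $V'\subset V$ has $N'$-diameter at most $D\theta$, where $D\ge1$. Pick $x_0\in V'$ and use $\varphi=N'(\cdot-x_0)$. If $x,y$ belong to one of the new cells, then so does their midpoint, and therefore
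$$N'(x-x_0)\le a,\qquad N'(y-x_0)\le a,\qquad N'\Big(\frac{x+y}2-x_0\Big)\ge a-4\theta .$$
In particular $0\le a\le5D\theta$. Uniform convexity gives $cN'(x-y)^q\le4\theta a^{q-1}$, so the new cells have $N'$-diameter at most $A_2D^{1-1/q}\theta$. Choose $k$ with $(1-1/q)^k\le1-1/p$. After $k$ such rounds, every cell $V'\subset V$ satisfies
$$N(x-y)^p\le A_3\varrho^{p-1}\theta\qquad\text{for }x,y\in V'.$$
For these points $\mu(x)\ge\varrho/2A$, so \eqref{semiconvex} and homogeneity yield
$$\mu(y)\ge\zeta_{x/\mu(x)}(y)-A\mu(x)^{1-p}N(x-y)^p\ge\zeta_{x/\mu(x)}(y)-A_4\theta .$$
Thus $\varphi=\sup_{x\in V'}\zeta_{x/\mu(x)}$ satisfies $\mu\le\varphi\le\mu+A_4\theta$ on $V'$. A last round with this $\varphi$ gives cells on which the oscillation of $\mu$ is at most $(A_4+4)\theta$. The cost is at most $k+2$, and Lemma \ref{realize} applies.
\end{proof}

\section{Tiling of starshaped sets}\label{sec:star}

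\begin{thm}\label{star}
For every $R\ge1$ there is $r>0$, depending only on $R$, with the following property. Let $C\subset X$ be convex with $B(0,1/R)\subset C\subset B(0,R)$. Let $\mu:X\to[0,\infty)$ be positively homogeneous, $R$-resolvable, and $R$-Lipschitz with respect to $N_W$ for some subspace $W$ of finite codimension. Then
$$\Omega=\{x\in C:\,\mu(x)<1\}$$
has an $r$-partition.
\end{thm}

We begin with a standard fact and a reduction.

\begin{fact}\label{extension}
Let $G\subset X$ and $H\subset X^*$ be finite-dimensional subspaces. There is a subspace $Y$ of finite codimension, annihilated by $H$, such that $N_Y\ge\frac12\Vert\cdot\Vert$ on $G$. Every $u\in Y^*$ has an extension to $X$ of norm at most $3\Vert u\Vert$ which vanishes on $G$.
\end{fact}
\begin{proof}
Let $Y$ be the common kernel of $H$ and of finitely many norm one functionals whose maximum is at least $\frac12\Vert\cdot\Vert$ on $G$. Then $\Vert y\Vert\le3\Vert y+g\Vert$ for $y\in Y$ and $g\in G$, and we use the Hahn--Banach theorem.
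\end{proof}

\begin{lem}\label{reduction}
It suffices to prove Theorem \ref{star} when there is $h\in X^*$ such that
\begin{equation}\label{h}
\Vert h\Vert\le R\qquad\text{and}\qquad\mu\le\frac{h+1}4\ \text{ on }C.
\end{equation}
\end{lem}
\begin{proof}
Choose $f_1,\dots,f_k\in W^\perp$ of norm at most $2R$ with $\mu\le RN_W\le\max_jf_j$. Choose a biorthogonal system $(e_j,e_j^*)_{j\le k}$ with $e_j\in W$ and $\Vert e_j\Vert=\Vert e_j^*\Vert=1$. Enumerate the $2k$ functionals $f_j\pm e_j^*$, and partition $X$ into convex cones according to the first of them which attains their maximum.

On the cone $\Sigma$ of $f=f_j\pm e_j^*$ we have $\mu\le f$. At the point $e=\pm e_j$ the functional $f$ equals $1$ and the others are at most $0$, so $B(e,1/7R)\subset\Sigma$. Put $c=e/4R$. Then $B(c,1/28R^2)\subset C\cap\Sigma$, and $\mu$ is invariant under translation by $c$. Hence $(C\cap\Sigma)-c$, $\mu$ and $h=4f$ satisfy the hypotheses of the theorem and \eqref{h}, with $28R^2$ in place of $R$.
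\end{proof}

For the rest of the section we assume \eqref{h}, and we write $\tau=1-\mu$ and $h^+=\max\{h,0\}$. We use the constants
$$\eps=10^{-5},\qquad 0<\gamma\le\frac1{16R^2},\qquad d=\lceil10^7/\gamma\rceil,\qquad\eta=\frac\gamma{4(d+2)},$$
where $\gamma$, depending only on $R$, is fixed in Lemma \ref{tubes}.

A \emph{level} is a pair $F=(s,\lambda)$ with $s\in\{1,\frac12,\frac14,\dots\}$ and $\lambda\in\gamma s\Z\cap[0,\frac12]$. We associate with it the affine function $t_F=1-\lambda h$ and the set
$$K_F=\{x\in C:\,h(x)\ge1,\ \ sh(x)/2<\tau(x)\le sh(x),\ \ |\mu(x)-\lambda h(x)|\le\gamma sh(x)\}.$$
By \eqref{h}, the sets $K_F$ cover $\Omega\cap\{h\ge1\}$. Since $t_F-\tau=\mu-\lambda h$, we have
\begin{equation}\label{core}
0<t_F\le2sh\quad\text{on }K_F.
\end{equation}
For each level we fix a tree which witnesses the resolvability of $\mu$ for $\theta_F=16R^2\gamma s$.

Next we choose countably many finite \emph{blocks} of vectors and functionals:
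\begin{itemize}
\item for each $n\ge1$, a block $(e_n,e_n^*)$ with $e_n^*(e_n)=1$ and $\Vert e_n\Vert\le\gamma$;
\item for each level $F$ and each $i\ge1$, three \emph{blocks of $F$}, denoted $(a_i,a_i^*)$, $(b_i,b_i^*)$ and $(v^i_\ell,u^i_\nu)_{\ell,\nu}$, whose vectors have norm at most $\eta$. Here $a_i^*(a_i)=b_i^*(b_i)=1$, the indices $\ell$ and $\nu$ run over the leaves and inner nodes of the tree of $F$, $|u^i_\nu(v^i_\ell)|\le1$, and $u^i_\nu(v^i_\ell)=\sigma(\nu,\ell)$ for $\nu\prec\ell$. The dependence on $F$ is omitted from the notation.
\end{itemize}
We choose the blocks one after another, by Fact \ref{extension} and realizability. In this way all vectors lie in $\ker h$, all functionals have norm at most $3R/\eta$, and the functionals of each block vanish on the vectors of all other blocks. We can also make the functionals of the $k$-th block vanish on the first $k$ terms of a dense sequence in $X$. Then \emph{every sequence of these functionals with distinct indices tends to zero pointwise on $X$}.

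The balls in our partition will be centred in the set
$$Z=\{c\in X:\,\Vert c\Vert\le3\gamma,\ h(c)=0,\ 0\le e_n^*(c)\le1\text{ for all }n\}.$$
Note that $t_F=1$ on $Z$ for every $F$. A \emph{key} of $F$ is a vector $v$ of norm at most $4\eta$ in the span of the vectors of the blocks of $F$. We denote by $Z_F(v)$ the set of those $c\in Z$ such that $c-v$ is annihilated by all functionals of the blocks of $F$. Keys of different levels can thus be prescribed independently.

\begin{lem}\label{tubes}
If $\gamma$ is small enough in terms of $R$, there is $r_1=r_1(R)>0$ with the following property. For each level $F=(s,\lambda)$, the half-space $\{t_F>0\}$ has a countable partition into convex sets of two kinds, called the \emph{tubes} and the \emph{gaps} of $F$. The tubes of all levels carry distinct positive integers, $\Gamma_n$ being the tube with number $n$, and:
\begin{enumerate}
\item The tubes of $F$ cover $K_F$.
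\item On a tube $\Gamma_n$ of $F$ we have
\begin{gather}
\max\Big\{0,\ t_F-e_n^*,\ \sup_{m>n}e_m^*\Big\}\le3\eps t_F+100sh,\label{thin}\\
|\tau-t_F|\le10^{-6}(t_F+sh^+).\label{depth}
\end{gather}
\item Each gap $S$ of $F$ has a key $v$ such that $B(c,r_1)\subset S$ for all $c\in Z_F(v)$.
\item Each tube $\Gamma_n$ of $F$ has a key $v$ such that $B(c,r_1)\subset\Gamma_n$ for all $c\in Z_F(v)$ which satisfy $e_n^*(c)=1$ and $e_m^*(c)\le\eps$ for $m>n$.
\end{enumerate}
\end{lem}

\begin{proof}
We cut the half-space three times.

\smallskip
\noindent\textbf{Step 1: making almost all coordinates small.}
Let $(z_j)_{j\ge1}$ enumerate the functionals $\pm e_n^*$ together with the functionals $\pm b_i^*$ and $\pm u_\nu^i$ of the blocks of $F$. Put
$$g_{2j-1}=z_j+4a_j^*-2t_F,\qquad g_{2j}=z_j-4a_j^*-2t_F .$$
If $t_F(x)>0$, then $g_k(x)<0$ for all large $k$. So the half-space is partitioned by the convex sets
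$$P_0=\{t_F>0\}\cap\bigcap_{k'\ge1}\{g_{k'}\le0\},\qquad P_k=\{t_F>0\}\cap\{g_k>0\}\cap\bigcap_{k'>k}\{g_{k'}\le0\}\quad(k\ge1).$$
Since $g_{2j-1}+g_{2j}=2z_j-4t_F$, there is $i_0=i_0(F,k)$ such that
\begin{equation}\label{noise}
|e_i^*|,\ |b_i^*|,\ |u_\nu^i|\le2t_F\quad\text{on }P_k,\ \text{ for all }i\ge i_0\text{ and all }\nu .
\end{equation}

\smallskip
\noindent\textbf{Step 2: making $\mu$ almost linear.}
For $x\in K_F$ let $\pi(x)=x/(Rh(x))\in B_X$. For each inner node $\nu$ of the tree of $F$, the linear functional $\tilde f_\nu=f_\nu-f_\nu(0)+Rf_\nu(0)h$ has norm at most $R^3$ and satisfies $\tilde f_\nu(x)=Rh(x)f_\nu(\pi(x))$ on $K_F$. Starting from the root, we send a point of $P_k$ to the successor $+1$ of $\nu$ if
$$\hat f_\nu=\tilde f_\nu+4R^3\gamma\,u_\nu^{i_0}$$
is positive at that point, and to the successor $-1$ otherwise. This partitions $P_k$ into convex sets $P_{k,\ell}$, indexed by the leaves. Those which miss $K_F$ are declared to be gaps.

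Let $P=P_{k,\ell}$ meet $K_F$. By \eqref{core} and \eqref{noise} we have $|u_\nu^{i_0}|\le4sh$ on $P\cap K_F$. Therefore $Q=\conv\pi(P\cap K_F)$ is contained in $V_\ell(\theta_F)$. On $Q$ the function $h$ equals $1/R$ and the oscillation of $\mu$ is at most $R\theta_F$, while $|\mu-\lambda h|\le\gamma sh$ at some point of $Q$. Hence, if $\Delta\supset P\cap K_F$ is the convex cone generated by $Q$,
\begin{equation}\label{cone}
|\mu-\lambda h|\le17R^4\gamma sh\quad\text{on }\Delta .
\end{equation}

\smallskip
\noindent\textbf{Step 3: the tubes.}
Over all levels there are countably many such sets $P$. We give them distinct numbers $n$, each at least as large as the corresponding $i_0$. For the set $P$ with number $n$ consider
$$\varphi=\max\Big\{\frac\eps{3\gamma}\dist(\cdot,\Delta),\ t_F-e_n^*,\ \sup_{m>n}e_m^*\Big\}.$$
As $\Delta$ is a convex cone and $X$ is separable, $\dist(\cdot,\Delta)$ is the supremum of countably many $\xi\in B_{X^*}$. Let $(\varphi_i)_{i>i_0}$ list the functions $\eps\xi/3\gamma$, $t_F-e_n^*$ and $e_m^*$ $(m>n)$, \emph{each of them infinitely often}. Then $\varphi=\sup_i\varphi_i$, and $|\varphi_i|\le1$ on $Z$. Put
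$$G_i=\varphi_i+8b_i^*-4b_{i_0}^*-2\eps t_F-80sh\quad(i>i_0),\qquad G=4b_{i_0}^*-\eps t_F-20sh .$$
We partition $P$ into the tube
$$\Gamma_n=P\cap\{G\le0\}\cap\bigcap_{i>i_0}\{G_i\le0\}$$
and the gaps
$$S_i=P\cap\{G_i>0\}\cap\bigcap_{i_0<i'<i}\{G_{i'}\le0\}\quad(i>i_0),\qquad S_*=P\cap\{G>0\}\cap\bigcap_{i>i_0}\{G_i\le0\}.$$

We now check the four properties.

(1) On $P\cap K_F$, by \eqref{core} and \eqref{noise}, we have $\varphi\le3t_F\le6sh$ and $|b_i^*|\le4sh$ for $i\ge i_0$. So $G$ and all $G_i$ are negative there.

(2) On $\Gamma_n$ we have $\varphi_i+8b_i^*-3\eps t_F-100sh=G_i+G\le0$. Each function is repeated infinitely often and $b_i^*\to0$ pointwise, so $\varphi\le3\eps t_F+100sh$ on $\Gamma_n$. This gives \eqref{thin}, and also
$$\dist(\cdot,\Delta)\le\frac{300\gamma}\eps(t_F+sh^+)\quad\text{on }\Gamma_n.$$
The functions $\mu$ and $h$ are $R$-Lipschitz, so by \eqref{cone}
$$|\tau-t_F|=|\mu-\lambda h|\le17R^4\gamma sh^++(17R^5+2R)\dist(\cdot,\Delta).$$
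Thus \eqref{depth} holds if $\gamma$ is small enough in terms of $R$.

(3) and (4). To a tube or gap contained in $P_{k,\ell}$ we assign the key $v=a+v_\ell^{i_0}+b$, where
\begin{itemize}
\item $a=0$ if $k=0$, $a=a_j$ if $k=2j-1$, and $a=-a_j$ if $k=2j>0$;
\item $b=b_{i_0}+b_i$ for $S_i$, $b=b_{i_0}$ for $S_*$, and $b=0$ in the remaining cases.
\end{itemize}
Our sets are defined by the signs of affine functions whose Lipschitz constants are bounded in terms of $R$. It is therefore enough to see that, at the points $c$ in question, these functions have the required signs and absolute value at least $\min\{\eps,\gamma\}$.

Let $c\in Z_F(v)$. Then $t_F(c)=1$ and $|z_j(c)|\le1$ for all $j$. So $g_k(c)\ge1$ if $k\ge1$, and $g_{k'}(c)\le-1$ for $k'\ne k$. For $\nu\prec\ell$ we have $\sigma(\nu,\ell)\hat f_\nu(c)\ge4R^3\gamma-3R^3\gamma\ge\gamma$. For the gap $S_i$ we have $G_i(c)\ge1$, and $G_{i'}(c)\le-1$ for $i'\ne i$. For $S_*$ we have $G(c)\ge1$, and $G_i(c)\le-1$ for all $i$. Finally, for the tube, the additional conditions in (4) give $\varphi(c)\le\eps$, so $G(c)=-\eps$ and $G_i(c)\le-\eps$ for all $i$.
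\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
We order the levels lexicographically: $(s',\lambda')<(s,\lambda)$ if $s'<s$, or if $s'=s$ and $\lambda'<\lambda$. A tube is \emph{earlier} than another one if its level is smaller.

Say that a tube $\Gamma_n$ of level $F=(s,\lambda)$ is \emph{mature} at $x\in\Gamma_n$ if $t_F(x)\ge1000sh(x)$. In that case \eqref{thin} gives $e_n^*(x)\ge0.8\,t_F(x)$ and $e_m^*(x)\le0.2\,t_F(x)$ for $m>n$. By \eqref{depth}, $n$ is then the largest index with $e_n^*(x)>\tau(x)/2$. Hence
\begin{equation}\label{mature}
\text{at most one tube is mature at any given point.}
\end{equation}

For a tube $\Gamma_n$ of level $F=(s,\lambda)$ we define a convex set and an affine function by
$$T_n=C\cap\Gamma_n\cap\{t_F>sh/4\},\qquad k_n=\frac{sh}{10}+\frac{\eps t_F}2 .$$
By \eqref{thin} we have $3\eps t_F+100sh\ge0$ on $T_n$, so $k_n>0$ on $T_n$. We add one more index $n=\infty$, with
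$$T_\infty=C\cap\{h<1\},\qquad k_\infty=\frac14 .$$
For this index we use the values $s=1$, $\lambda=0$, and we regard all tubes as earlier. For every $n$, let $\Omega_n$ be the set of points of $T_n$ which lie in no earlier tube.

\begin{claim}\label{partition}
The sets $\Omega_n$, including $\Omega_\infty$, form a partition of $\Omega$.
\end{claim}

\begin{claim}\label{crossing}
Let $(s,\lambda)$ correspond to the index $n\le\infty$, and let $\Gamma_j$ be an earlier tube, of level $F'=(s',\lambda')$, which meets $T_n$. Then:
\begin{enumerate}[(a)]
\item $|\lambda-\lambda'|\le s$ and $T_n\subset\{t_{F'}>0\}$.
\item If $s'\le\eps s$ and $x\in T_n\cap\Gamma_j$, then $j$ is the largest index with $e_j^*(x)>k_n(x)$.
\end{enumerate}
\end{claim}

Granting the claims, it remains to find an $r$-partition of each $\Omega_n$. Fix $n$ and consider the earlier tubes which meet $T_n$. Let $\mathcal F$ be the set of levels of those with $s'>\eps s$, and let $J$ be the set of numbers of those with $s'\le\eps s$. There are $17$ possible values of $s'\in(\eps s,s]$ and, by Claim \ref{crossing}(a), at most $1+2/(\gamma\eps)$ values of $\lambda'$ for each of them. So $\mathcal F$ has at most $d$ elements.

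For $j\in J$, let $T^j$ be the set of points of $T_n$ at which $j$ is the largest element of $J$ with $e_j^*>k_n$. Let $T^0$ be the set of points of $T_n$ at which $e_j^*\le k_n$ for all $j\in J$. These sets are convex, and they partition $T_n$ because $k_n>0$ on $T_n$ and $e_j^*\to0$ pointwise. Put $\mathcal F_0=\mathcal F$, and for $j\in J$ let $\mathcal F_j$ consist of $\mathcal F$ and the level of $\Gamma_j$.

By Claim \ref{crossing}(b), a tube $\Gamma_{j'}$ with $j'\in J$ can meet $T^j$ only if $j'=j$. Hence a point of $T^j$ belongs to $\Omega_n$ if and only if it lies in no tube of the levels in $\mathcal F_j$. By Claim \ref{crossing}(a), this means that it lies in a gap of each of these levels. So $\Omega_n$ is partitioned by the countably many convex sets
\begin{equation}\label{piece}
T^j\cap\bigcap_{F'\in\mathcal F_j}S_{F'},\qquad j\in J\cup\{0\},\quad S_{F'}\text{ a gap of }F'.
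\end{equation}
Given such a set, let $w$ be the sum of the keys of the gaps $S_{F'}$ and, if $n<\infty$, of the key of $\Gamma_n$. There are at most $d+2$ keys, all of different levels, and $\Vert w\Vert\le\gamma$. With the convention $e_0=0$, put
$$c=e_n+\eps e_j+w\quad\text{if }n<\infty,\qquad c=e_j+w\quad\text{if }n=\infty .$$
By biorthogonality, $c$ meets the conditions of Lemma \ref{tubes}(3) for every $S_{F'}$, and those of Lemma \ref{tubes}(4) for $\Gamma_n$ if $n<\infty$. So all these sets contain $B(c,r_1)$. Also $B(c,\gamma)\subset B(0,1/R)\subset C$. The remaining inequalities which define $T^j$ are $t_F>sh/4$ (or $h<1$ if $n=\infty$) and the comparisons of $e_m^*$ with $k_n$ for $m\in J$. They hold at $c$ with a margin of at least $\eps/2$, and the functions involved have Lipschitz constants bounded in terms of $R$. Therefore the set \eqref{piece} contains $B(c,r)$ for some $r=r(R)>0$.
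\end{proof}

\begin{proof}[Proof of Claim \ref{partition}]
The sets $\Omega_n$ are pairwise disjoint, since tubes of the same level are. We have $\tau>1/2$ on $T_\infty$ by \eqref{h}, and $\tau>0$ on the other sets $T_n$ by \eqref{depth}. So $\Omega_n\subset\Omega$.

Let $x\in\Omega$. If $x$ lies in no tube, then $h(x)<1$ by Lemma \ref{tubes}(1), and $x\in\Omega_\infty$. Suppose that $x$ lies in some tube. If a tube of level $(s,\lambda)$ contains $x$ and is not mature at $x$, then $0<\tau(x)\le1001sh(x)$ by \eqref{depth}, which leaves finitely many possible levels. In view of \eqref{mature}, there is an earliest tube $\Gamma_n$ containing $x$. Let $F=(s,\lambda)$ be its level.

We have $\tau(x)>sh(x)/2$. Indeed, if $h(x)<1$ then $\tau(x)>1/2$. If $h(x)\ge1$, then $x\in K_{F'}$ for some $F'=(s',\lambda')$, and $s'\ge s$ by Lemma \ref{tubes}(1) and the choice of $\Gamma_n$. Now \eqref{depth} gives $t_F(x)>sh(x)/4$ if $h(x)>0$, and this inequality is trivial if $h(x)\le0$. Thus $x\in\Omega_n$.
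\end{proof}

\begin{proof}[Proof of Claim \ref{crossing}]
First let $n=\infty$. On $T_\infty$ we have $-1\le h<1$ by \eqref{h}, so $1/2<t_{F'}\le3/2$, and (a) follows. If $s'\le\eps$, the right-hand side of \eqref{thin} for $\Gamma_j$ is less than $0.01$ on $T_\infty$, which gives (b).

Now let $n<\infty$ and $F=(s,\lambda)$. Take any $x\in T_n\cap\Gamma_j$, and evaluate all functions at $x$. By \eqref{mature}, one of the two tubes is not mature at $x$. So $h>0$ and $\min\{t_F,t_{F'}\}<1000sh$. From \eqref{depth} we get $|t_F-t_{F'}|\le10^{-6}(t_F+t_{F'}+2sh)$. Consequently
$$\max\{t_F,t_{F'}\}\le1001sh\qquad\text{and}\qquad|\lambda-\lambda'|\,h=|t_F-t_{F'}|\le\frac{sh}{100}.$$
If $s'\le\eps s$, then $3\eps t_{F'}+100s'h\le3103\,\eps sh\le sh/30$. By \eqref{thin} we obtain $e_m^*\le sh/30<k_n$ for $m>j$. Since $t_F>sh/4$, we also obtain
$$e_j^*\ge t_{F'}-\frac{sh}{30}\ge t_F-\frac{sh}{20}>k_n .$$
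This proves (b). We have also seen that $|\lambda-\lambda'|\le s/100$. Hence $t_{F'}\ge t_F-sh/100>0$ at every point of $T_n$ where $h>0$, while $t_{F'}\ge1$ where $h\le0$. This proves (a).
\end{proof}

\section{Tiling separable Banach spaces}\label{sec:space}

\begin{thm}\label{main}
Every separable Banach space admits a convex normal tiling.
\end{thm}

Cubes settle the finite-dimensional case. In infinite dimensions we prove a statement which also covers convex bodies. Theorem \ref{main} is its case $\Lambda=\infty$, in which $\Lambda K$ stands for $X$.

\begin{thm}\label{precise}
Let $K$ be a closed convex set with $B_X\subset K\subset RB_X$. There are $r,D>0$, depending only on $X$ and $R$, such that for every $\Lambda\in[2,\infty]$ the set $\Lambda K$ has an $r$-partition into sets of diameter at most $D$. If $X$ is not superreflexive, then $r$ and $D$ depend only on $R$.
\end{thm}

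Throughout this section $\delta=10^{-4}$. We need a version of Preiss' tiling by cylinders \cite[Theorem 9]{Preiss} in which each cylinder comes with a supply of controlled coordinates.

\begin{lem}\label{cylinders}
There are an absolute constant $\rho\in(0,1)$ and a countable partition of $X$ into convex sets with the following property. For each member $\Pi$ there are a finite-dimensional closed convex cone $E$ and sequences $(w_j)\subset X$, $(u_j)\subset X^*$ such that:
\begin{enumerate}
\item $\dist(x,E)\le\delta$ and $-\delta\le u_j(x)\le1$ for all $x\in\Pi$.
\item $\Vert w_j\Vert\le\delta$ and $E+B(w_j,\rho)\subset\Pi$.
\item $\Vert u_j\Vert\le1/\rho$, $u_j$ vanishes on $E$, $u_j(w_j)=0.9$, and $u_j(w_k)=0$ for $k\ne j$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\kappa=\delta/4$. Take subspaces $E_0\subset E_1\subset\cdots$ with $\dim E_n=n$ and dense union. Choose $z_n\in E_{n+1}$ and $z_n^*\in E_n^\perp$ with $\Vert z_n\Vert=\Vert z_n^*\Vert=z_n^*(z_n)=1$. By Fact \ref{extension} there is a biorthogonal system consisting of pairs $(a_j,u_j)$ and $(b_j,b_j^*)$, $j\ge1$, with vectors of norm at most $\kappa/3$, functionals of norm at most $9/\kappa$, and $u_j,b_j^*\in E_j^\perp$. The sublinear functions
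$$\varphi_n=\max\Big\{\frac1\kappa\dist(\cdot,E_n),\ \sup_{j>n}u_j,\ \sup_{j>n}\frac{-u_j}\delta\Big\}$$
tend to zero pointwise, and so do the $b_j^*$. Take pairwise disjoint infinite sets $I_n\subset\{i:\,i>n\}$, and write $\varphi_n=\sup_{i\in I_n}f_i$, where $f_i\in E_n^\perp$ and each functional is repeated infinitely often. Define
$$g_i=f_i+\frac3\delta\,b_i^*,\qquad D_n=\Big\{x:\,g_i(x)\le1\text{ for all }i\in\bigcup_{k\ge n}I_k\Big\}.$$
The convex sets $D_n$ increase, they cover $X$, and $D_n+E_n=D_n$. Because of the repetitions, $\varphi_n\le1$ on $D_n$. In particular $|z_n^*|\le\kappa$ on $D_n$. The partition consists of the following sets, where $n\ge0$, and in the last two cases we keep only the indices $j>n+1$.
\begin{itemize}
\item The set $D_0$, with $E=\{0\}$ and $w_j=0.9a_j$.
\item The sets $D_{n+1}\cap\{\pm z_n^*>\kappa\}$, with $E=E_n\pm[0,\infty)z_n$ and $w_j=0.9a_j\pm2\kappa z_n$.
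\item For $i\in I_n$, the set of points of $D_{n+1}\cap\{|z_n^*|\le\kappa\}$ at which $i$ is the first element of $I_n$ with $g_i>1$. Here $E=E_n$ and $w_j=0.9a_j+b_i$.
\end{itemize}

A point $x\in D_{n+1}$ lies within $\kappa$ of $E_n+tz_n$ for some $t$, and then $|t-z_n^*(x)|\le\kappa$. Together with the bounds $\varphi_n\le1$ on $D_n$, this gives (1).

For (2), note that $\Pi+E\subset\Pi$ in each case. Both $0.9a_j$ and $0.9a_j+b_i$ have norm at most $0.7\kappa$, and every $\varphi_k$ is at most $0.9$ at these points. Hence each defining inequality of the form $g_{i'}\le1$ holds at $w_j$ with $0.9$ in place of $1$; in the second case we use that these $g_{i'}$ vanish at $z_n$. In the second case we also have $\pm z_n^*(w_j)\ge1.7\kappa$. In the third case $|z_n^*(w_j)|\le0.7\kappa$ and $g_i(w_j)\ge3/\delta-\varphi_n(-w_j)\ge2/\delta$. All functionals involved have norms bounded by an absolute constant, so (2) and (3) hold for a suitable $\rho$.
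\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
If $X$ is superreflexive, we first pass to a larger equivalent norm with modulus of smoothness at most $c't^p$, where we may assume $1<p\le3/2$. This changes $R$, $r$ and $D$ by factors depending only on $X$. The constants $A_i$ below depend only on $R$ and, in the superreflexive case, on $X$.

Fix a set $\Pi$ given by Lemma \ref{cylinders}, with its cone $E$. It suffices to partition $\Pi\cap\Lambda K$. Let $m$ be the Minkowski functional of $K$, so that $\Vert\cdot\Vert/R\le m\le\Vert\cdot\Vert$. By Fact \ref{extension} there is a subspace $W$ of finite codimension such that $N=N_W\ge\frac12\Vert\cdot\Vert$ on the span of $E$. Then
\begin{equation}\label{norming}
\Vert x-e\Vert\le2N(x-e)+3\delta\qquad\text{for }x\in\Pi,\ e\in E .
\end{equation}
Put $L=R/\delta$ and $\phi=(N/L)^{3/2}$.

\smallskip
\noindent\textbf{Step 1: a covering by convex sets.}
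Let $\{x_\beta\}$ be a maximal $\delta$-separated subset of $\{x\in E:\,1.18\le m(x)\le\Lambda-\frac12\}$. It has finitely many points in each bounded set. Order the indices linearly so that $\beta<\alpha$ implies $m(x_\beta)\ge m(x_\alpha)$, and add a last index $\infty$, with $x_\infty=0$. Assign to the indices, including $\infty$, distinct pairs $(w_\beta,u_\beta)$ from Lemma \ref{cylinders}. For $\beta\ne\infty$, choose a linear functional $\xi_\beta\le m$ with $\xi_\beta(x_\beta)=m(x_\beta)$, and define
$$\psi_\beta(x)=0.8+\xi_\beta(x_\beta-x)+\phi(x-x_\beta)-u_\beta(x),\qquad B_\beta=\{\psi_\beta\le0\}.$$
Let $B_\infty=\{m\le2\}$. All these sets are convex.

If $\beta\ne\infty$ and $x\in\Pi\cap B_\beta$, then $\phi(x-x_\beta)\le\Vert x-x_\beta\Vert+1$. By \eqref{norming},
\begin{equation}\label{local}
\Vert x-x_\beta\Vert\le A_1\qquad\text{for }x\in\Pi\cap B_\beta .
\end{equation}
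In particular, each point of $\Pi$ lies in finitely many sets $B_\beta$.

We claim that for every $x\in\Pi\cap\Lambda K$ with $m(x)\ge2$ there is $\beta\ne\infty$ such that
\begin{equation}\label{sweep}
x\in B_\beta\qquad\text{and}\qquad m(x_\beta)\ge m(x)-0.82 .
\end{equation}
Let $\vartheta=1-0.81/m(x)\in[\frac12,1]$. Then $m(\vartheta x)=m(x)-0.81$ and $\dist(\vartheta x,E)\le\delta$, so there is $\beta\neq\infty$ with $\Vert x_\beta-\vartheta x\Vert\le2\delta$. This gives the second condition. Moreover $\xi_\beta(\vartheta x)\ge m(\vartheta x)-4\delta$, so $\xi_\beta(x)\ge m(x)-8\delta$ and $\xi_\beta(x_\beta-x)\le-0.81+10\delta$. Finally $\Vert x-x_\beta\Vert\le R$, so $\phi(x-x_\beta)\le\delta$. Altogether $\psi_\beta(x)\le-0.01+12\delta<0$, which proves \eqref{sweep}.

It follows that $\Pi\cap\Lambda K$ is partitioned by the sets
$$S_\alpha=(\Pi\cap\Lambda K\cap B_\alpha)\setminus\bigcup_{\beta<\alpha}B_\beta .$$
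If $\alpha\ne\infty$ and $x\in S_\alpha$, then $m(x)\le m(x_\alpha)+0.82$. This is clear if $m(x)<2$, and otherwise it follows from \eqref{sweep} and the choice of the order. Since $\psi_\alpha(x)\le0$, we get $\phi(x-x_\alpha)\le1.02$. For $x\in S_\infty$ we have $N(x)\le2R\le L$. So in all cases $S_\alpha$ is contained in the convex set
$$C_\alpha=\Pi\cap\Lambda K\cap B_\alpha\cap\{x:\,N(x-x_\alpha)\le1.02L\}.$$
Fix $\alpha$ and put $c=x_\alpha+w_\alpha$. If $\alpha\ne\infty$, then $\psi_\alpha\le-0.1+5\delta$ on $B(c,\delta\rho)$. Using Lemma \ref{cylinders}(2) and \eqref{norming}, we obtain in all cases
\begin{equation}\label{sandwich}
B(c,\delta\rho)\subset C_\alpha\subset B(c,3L).
\end{equation}
Thus we may take $D=6L$, and it remains to find an $r$-partition of $S_\alpha$.

\smallskip
\noindent\textbf{Step 2: the set $S_\alpha$ is starshaped.}
Let $I$ be the set of those $\beta<\alpha$ for which $B_\beta$ meets $C_\alpha$. By \eqref{local} and \eqref{sandwich} we have $\Vert c-x_\beta\Vert\le A_1+3L$ for $\beta\in I$, so $I$ is finite. Let $W_1$ be the intersection of $W$ with the kernels of $\xi_\beta$ and $u_\beta$, $\beta\in I$, and put $N_1=N_{W_1}\ge N$. Let $U=\{N\le1.04L\}$ and $\Psi_\beta(x)=\psi_\beta(c+x)$.

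For $\beta\in I$ and $z\in U$, put $t=N(c+z-x_\beta)/L$, and choose a linear functional $\chi\le N$ with $\chi(c+z-x_\beta)=tL$. The affine function
$$g_{\beta,z}(x)=0.8+\xi_\beta(x_\beta-c-x)-u_\beta(c+x)+t^{3/2}+\frac{3t^{1/2}}{2L}\chi(x-z)$$
satisfies $g_{\beta,z}\le\Psi_\beta$, with equality at $z$. We have $u_\beta(c)=0$ and $\xi_\beta(x_\beta-c)\ge m(x_\beta)-m(x_\alpha)-\delta\ge-\delta$. The minimum of $t^{3/2}-1.56\,t^{1/2}$ is attained at $t=0.52$ and is larger than $-0.75$. Therefore
$$g_{\beta,z}(0)\ge0.8-\delta+t^{3/2}-1.56\,t^{1/2}\ge0.04 .$$
Since $t$ is bounded in terms of $R$, we can write
$$g_{\beta,z}=g_{\beta,z}(0)\,(1-\zeta_{\beta,z}),\qquad 0.04\le g_{\beta,z}(0)\le A_2,\qquad\zeta_{\beta,z}\in W_1^\perp,\quad\Vert\zeta_{\beta,z}\Vert\le A_2 .$$
The function $\mu_\beta=\inf_{z\in U}\zeta_{\beta,z}$ is concave, positively homogeneous and $A_2$-Lipschitz with respect to $N_1$. As $\Psi_\beta\ge\sup_zg_{\beta,z}$, with equality on $U$, we have
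\begin{equation}\label{sign}
1-\mu_\beta\le25\max\{\Psi_\beta,0\}\ \text{ on }X,\qquad\operatorname{sign}(1-\mu_\beta)=\operatorname{sign}\Psi_\beta\ \text{ on }U .
\end{equation}
Define
$$\mu=\max\Big\{\frac N{1.04L},\ \frac{N_1}{4L},\ \mu_\beta\ (\beta\in I)\Big\}.$$
The first two functions are less than $1$ on $C_\alpha-c$. Hence, by \eqref{sign},
$$S_\alpha-c=\{x\in C_\alpha-c:\,\mu(x)<1\}.$$
In view of \eqref{sandwich} and Theorem \ref{star}, we only have to show that $\mu$ is $A_3$-resolvable.

\smallskip
\noindent\textbf{Step 3: the function $\mu$ is resolvable.}
We apply Theorem \ref{resolvable} with the subspace $W_1$. If $X$ is not superreflexive, part (1) applies directly. Let $X$ be superreflexive. Then $N_1\le4L\mu$, and we must check \eqref{semiconvex}.

The estimate on the modulus of smoothness gives $N(x+y)+N(x-y)-2N(x)\le2c'N(x)^{1-p}N(y)^p$ when $N(x)>0$. For $a,b\ge0$ we have $a^{3/2}\le b^{3/2}+\frac32b^{1/2}(a-b)+|a-b|^{3/2}$. Therefore
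$$N(x+y)^{3/2}+N(x-y)^{3/2}-2N(x)^{3/2}\le3c'N(x)^{3/2-p}N(y)^p+2N(y)^{3/2},$$
and this is also true when $N(x)=0$. Consequently, for $\beta\in I$, $z\in U$ and $N(y)\le1$,
\begin{equation}\label{smooth}
\Psi_\beta(z+y)-g_{\beta,z}(z+y)\le\Psi_\beta(z+y)+\Psi_\beta(z-y)-2\Psi_\beta(z)\le A_4N(y)^p .
\end{equation}

Let $\mu(z)=1$, so that $z\in U$ and $N_1(z)\le4L$. If one of the two seminorms in the definition of $\mu$ equals $1$ at $z$, we take for $\zeta_z$ a supporting functional of that seminorm. Otherwise $\mu_\beta(z)=1$ for some $\beta\in I$. Then $\Psi_\beta(z)=0$ by \eqref{sign}, so $\zeta_z=\zeta_{\beta,z}$ satisfies $\zeta_z(z)=1$. Put $A_5=2(1+4LA_2)$ and suppose that $N_1(x-z)\le1/A_5$. Then $\zeta_z(x)\in[\frac12,2]$, and $x'=x/\zeta_z(x)$ satisfies
$$g_{\beta,z}(x')=0,\qquad N_1(x'-z)=\frac{N_1\big(x-z-\zeta_z(x-z)z\big)}{\zeta_z(x)}\le A_5N_1(x-z)\le1 .$$
By \eqref{sign} and \eqref{smooth} we have $\mu_\beta(x')\ge1-25A_4N(x'-z)^p$. Multiplying by $\zeta_z(x)$, we obtain
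$$\mu(x)\ge\zeta_z(x)-A_6N_1(x-z)^p .$$
For $N_1(x-z)>1/A_5$ the same inequality holds, after increasing $A_6$, because $\mu-\zeta_z$ vanishes at $z$ and is Lipschitz with respect to $N_1$. So \eqref{semiconvex} holds, and part (2) of Theorem \ref{resolvable} completes the proof.
\end{proof}

\section{Tiling of convex bodies}\label{sec:bodies}

By a \emph{convex body} we mean a bounded closed convex set with non-empty interior. Such a set is a normal tiling of itself, so here, as in \cite{DGB}, one asks for normal tilings with arbitrarily small tiles.

\begin{cor}\label{bodies}
Let $K$ be a convex body in a separable infinite-dimensional Banach space $X$. There is $\kappa>0$ such that, for every $\eps\in(0,1]$, there are a convex tiling $\{T_n\}$ of $K$ and points $c_n$ with
$$B(c_n,\kappa\eps)\subset T_n\subset B(c_n,\eps).$$
If $K$ is the unit ball and $X$ is not superreflexive, for instance if $X=\ell_1$ or $X=L_1[0,1]$, then $\kappa$ is an absolute constant.
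\end{cor}
\begin{proof}
After a translation and a dilation by a factor at least $1$, we may assume that $B_X\subset K\subset RB_X$. Let $r$ and $D\ge2$ be given by Theorem \ref{precise}. Apply that theorem with $\Lambda=D/\eps$, multiply the members of the partition by $1/\Lambda$, and take closures. This gives the result with $\kappa=r/D$. For the unit ball we have $R=1$.
\end{proof}

\begin{rem}
In Theorem \ref{main}, the ratio of the outer to the inner radius is an absolute constant for all separable spaces which are not superreflexive. For superreflexive spaces our bound depends on the renormings given by Pisier's theorem. We therefore leave open the question, stated in \cite{DJS}, whether a single constant works for all separable spaces, the finite-dimensional ones included. Our proof also uses separability, and we do not know whether every non-separable Banach space admits a convex normal tiling.
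\end{rem}

\end{document}
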